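\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Gram matrices and the cohomology of $\IA_3$]
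{On Gram matrices and the low dimensional cohomology of the
IA-automorphism group of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Satoh's theorem that the second rational cohomology
of $\IA_3$, modulo cup products, contains the irreducible representation
$[2,-2,-3]$. As in the original theorem, we determine all the cubic relations
of the graded Lie algebra of $\IA_3$. They come from one pair of commuting
automorphisms, and we see that there are no others by letting derivations of
the free Lie algebra act on the Gram matrix of three vectors. We also recover
the vanishing of triple cup products, and the fact that the fourth terms of
the lower central series and of the Andreadakis-Johnson filtration are
commensurable.
\end{abstract}

\maketitle

\section{Introduction}\label{S-Int}

Write $F_n$ for the free group on $x_1,\ldots,x_n$, and $\IA_n$ for the group
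of its automorphisms that are trivial on the abelianization. In 1935, Magnus
\cite{Mag} found a finite generating set of $\IA_n$. Its first homology is
known by work of Cohen-Pakianathan, Farb and Kawazumi (see \cite{Kaw,Sur}),
and Pettet \cite{Pet} computed the image of the cup product
\[ \cup_{\Q} : \Lambda^2 H^1(\IA_n,\Q) \rightarrow H^2(\IA_n,\Q). \]
For $n=3$ this image is only a small part of the second cohomology.
Krsti\'c and McCool \cite{KM} proved that $\IA_3$ has no finite presentation,
and it follows from the work of Bestvina, Bux and Margalit \cite{BBM} that
$H^2(\IA_3,\Q)$ has infinite dimension.

In 2016, Satoh \cite{Sat} identified an irreducible representation in the
cokernel of $\cup_{\Q}$. The purpose of this paper is to give a simpler proof
of his theorem. Let $F$ be the free group on the Magnus generators of $\IA_3$,
let $R$ be the kernel of $F \rightarrow \IA_3$, and let $R_k$ be the
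intersection of $R$ with the $k$-th term of the lower central series of $F$.

\begin{thrm}[$=$ Theorem \ref{T-main1}]\label{I-T-1}
The $\GL(3,\Q)$-module $(R_3/R_4[R,F]) \otimes \Q$ is irreducible of highest
weight $(3,2,-2)$, and has dimension $35$. Its dual
\[ [3,2,-2]^* = [2,-2,-3] \cong D^{-3} \otimes [5,1] \]
is contained in $H^2(\IA_3,\Q)/\Img(\cup_{\Q})$.
\end{thrm}

\noindent
The notation is explained in Subsection \ref{Ss-Rep}. The group that acts
naturally on $H^2(\IA_3,\Q)$ is $\GL(3,\Z)$, and the containment is one of
$\GL(3,\Z)$-modules.

The same argument gives the other two results of \cite{Sat}. The first compares
the lower central series $\cA_3'(k)$ of $\IA_3$ with the Andreadakis-Johnson
filtration $\cA_3(k)$. Andreadakis \cite{And} conjectured that the two
coincide, and Bartholdi \cite{Bar} disproved this by a computer calculation.

\begin{coro}[$=$ Corollary \ref{C-And}]
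The group $\cA_3'(4)$ has finite index in $\cA_3(4)$.
\end{coro}

\begin{thrm}[$=$ Theorem \ref{T-main2}]\label{I-T-2}
The cup product of any three classes in $H^1(\IA_3,\Q)$ is zero.
\end{thrm}

Satoh's proof, the only earlier one known to us, takes place in the
$240$-dimensional cubic part of the free Lie algebra on $H_1(\IA_3,\Q)$. It
eliminates $162$ relations one at a time against a table of basic commutators,
and it relies on an earlier computation of the image of the third Johnson
homomorphism. We need neither, and we do not decompose any tensor product into
irreducibles. Our proof has three steps.
\begin{enumerate}
\item We split off the inner automorphisms. This leaves the free Lie algebra on
the space $U$ of symmetric $3 \times 3$ matrices, whose cubic part has
dimension $70$.
\item Left and right multiplications of $x_3$ commute. This gives a
$35$-dimensional irreducible module of cubic relations.
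\item We replace the Lie bracket by the cross product of vectors. Cubic
brackets then act on the Gram matrix through endomorphisms of $U$, and these
span a space of dimension at least $35$. So there are no further relations.
\end{enumerate}
From outside we use only Magnus's generators and standard facts on free Lie
algebras, Johnson homomorphisms, Hopf's formula and highest weights.

Several of the ideas have earlier sources. The reduction to $R_3/R_4[R,F]$ and
the choice of a highest weight vector follow \cite{Sat}, and the relation in
step (2) is a variant of the relator given there. Hain \cite{Hai} likewise
obtained cubic relations from a commuting pair, for the Torelli group of genus
three. The separation of inner and outer automorphisms appears in Pettet
\cite{Pet}, where the quadratic relations were first determined, and in
Katada's study \cite{Kat} of the subalgebra generated by $H^1$. We claim no
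novelty for this part, which is all that Theorem \ref{I-T-2} needs. Step (3) is
an infinitesimal form of the action of $\Aut F_3$ on $\SL_2$-characters,
studied by Horowitz \cite{Hor}, Magnus \cite{Mg2} and Hatakenaka and Satoh
\cite{HS}. It ends with the computation of the center of a cubic form, a notion
due to Harrison \cite{Har}. What is new here, as far as we know, is the use of
this action to bound the cubic relations.

\tableofcontents

\section{Preliminaries}\label{S-Pre}

\subsection{Notation and conventions}\label{Ss-Not}

Automorphisms act from the left, and $[x,y]=xyx^{-1}y^{-1}$ in a group. We
write $\Gamma_G(k)$ for the lower central series of a group $G$, and
\[ \gr(G) = \bigoplus_{k \geq 1} \big(\Gamma_G(k)/\Gamma_G(k+1)\big) \otimes \Q \]
for the associated Lie algebra. The free Lie algebra on a $\Q$-vector space $V$
is $\cL(V)=\bigoplus_k \cL_k(V)$. We have $\cL_2(V)=\Lambda^2V$, and
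$\dim \cL_3(V)=(d^3-d)/3$ if $\dim V=d$. For $d \geq 2$ the center of $\cL(V)$
is zero. If $G$ is free, then the groups $\Gamma_G(k)/\Gamma_G(k+1)$ are free
abelian and $\gr(G)=\cL(H_1(G,\Q))$. (See \cite[Chapter 5]{MKS}.) Throughout,
\[ H=H_1(F_3,\Q), \qquad W=\Hom(H,\cL_2(H)). \]

\subsection{The Andreadakis-Johnson filtration}\label{Ss-AJ}

Let $\cA_3(k)$ consist of the automorphisms of $F_3$ that are trivial modulo
$\Gamma_{F_3}(k+1)$. It contains $\cA_3'(k)=\Gamma_{\IA_3}(k)$. For
$\sigma \in \cA_3(k)$, the rule $x \mapsto \sigma(x)x^{-1}$ defines a linear
map $H \rightarrow \cL_{k+1}(H)$, that is, a derivation of $\cL(H)$ of degree
$k$. This derivation is zero exactly when $\sigma \in \cA_3(k+1)$. In this way
one obtains the Johnson homomorphism
\[ \tau : \gr(\IA_3) \rightarrow \Der \cL(H), \]
a $\GL(3,\Z)$-equivariant homomorphism of graded Lie algebras
(see \cite{And,Sur}).

By \cite{Mag}, the group $\IA_3$ is generated by the nine automorphisms
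\[ x_i \mapsto x_j^{-1}x_ix_j, \qquad x_i \mapsto x_i[x_j,x_l] \quad (j>l), \]
where $i,j,l$ are distinct and the other two basis elements are fixed. Their
images under $\tau$ are a basis of $W$. Hence they are a basis of
$H_1(\IA_3,\Z) \cong \Z^9$, and we use $\tau$ to identify $H_1(\IA_3,\Q)$
with $W$.

\subsection{Representation theory of $\GL(3,\Q)$}\label{Ss-Rep}

The symbol $[\lambda_1,\lambda_2,\lambda_3]$ stands for the irreducible
rational representation with that highest weight, a final zero being omitted,
and $D=[1,1,1]$ is the determinant. A highest weight vector in a rational
representation is a non-zero weight vector fixed by the upper unitriangular
matrices. It generates an irreducible submodule, which remains irreducible
under $\SL(3,\Q)$. Weyl's formula gives
$\dim [3,2,-2]=2 \cdot 5 \cdot 7/2=35$. (See \cite[Lecture 15]{FH}.) A subspace
invariant under $\SL(3,\Z)$ is invariant under $\SL(3,\Q)$, because an
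elementary matrix acts polynomially in its off-diagonal entry.

Put $y_1=[x_2,x_3]$, $y_2=[x_3,x_1]$, $y_3=[x_1,x_2]$ in $\cL_2(H)$, and
identify $w \in W$ with the matrix $(w_{ij})$ given by
\[ w(x_i)=\sum_j w_{ij}\,y_j. \]
This expresses the isomorphism $W \cong D \otimes H^* \otimes H^*$ that comes
from $\Lambda^2H \cong D \otimes H^*$. The skew-symmetric matrices are the
inner derivations $\ad x$ for $x \in H$, and we identify $x$ with $\ad x$.
Writing $U$ for the symmetric matrices, we obtain a decomposition of
$\GL(3,\Q)$-modules
\[ W=H \oplus U, \qquad U \cong D \otimes S^2H^*. \]
We also regard an element $p$ of $U$ as the quadratic form
$\sum_{i,j} p_{ij}x_i^*x_j^*$ on $H$.

\section{(Co)homology groups of $\IA_3$}\label{S-Coh}

In this section we restate Theorem \ref{I-T-1} in terms of Lie algebras. Let
$F$, $R$ and $R_k=R \cap \Gamma_F(k)$ be as in the introduction. The map
$F \rightarrow \IA_3$ is an isomorphism on abelianizations, so $R=R_2$. It
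induces a $\GL(3,\Z)$-equivariant surjection
\[ \pi : \cL(W)=\gr(F) \rightarrow \gr(\IA_3). \]
The kernel $\fr$ of $\pi$ has components $\fr_k=(R_k/R_{k+1}) \otimes \Q$.
Since the bracket of $\gr(F)$ is induced by the commutator,
\begin{equation}\label{eq-R3}
 (R_3/R_4[R,F]) \otimes \Q=\fr_3/[\fr_2,W].
\end{equation}

\begin{lem}\label{L-Hopf}
The kernel of $\cup_{\Q} : \Lambda^2W^* \rightarrow H^2(\IA_3,\Q)$ is the
annihilator of $\fr_2 \subset \Lambda^2W$. Moreover, there is a
$\GL(3,\Z)$-equivariant injection
\[ (\fr_3/[\fr_2,W])^* \hookrightarrow H^2(\IA_3,\Q)/\Img(\cup_{\Q}). \]
\end{lem}

\begin{proof}
Hopf's formula \cite[II.5]{Bro} gives $H_2(\IA_3,\Z)=R/[R,F]$ and
$H_2(\IA_3^{\mathrm{ab}},\Z)=\Gamma_F(2)/\Gamma_F(3)$. The natural map between
them has image $R/R_3$ and kernel $R_3/[R,F]$. Applying $\Hom(\,\cdot\,,\Q)$ to
this map gives $\cup_{\Q}$. This proves the first assertion, and shows that the
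cokernel of $\cup_{\Q}$ is $\Hom(R_3/[R,F],\Q)$. By \eqref{eq-R3}, the latter
contains $(\fr_3/[\fr_2,W])^*$.

For equivariance, lift the conjugation action of an element of $\Aut F_3$ on
$\IA_3$ to an endomorphism of $F$. The lift preserves $R$ and every
$\Gamma_F(k)$. It induces the natural action on $H_2(\IA_3,\Z)$, since Hopf's
formula is natural. It also induces the natural action on $\cL(W)$, since it
does so on $W$.
\end{proof}

\section{The relations of degree two and three}\label{S-Rel}

Consider the Lie algebra homomorphism
\[ \theta=\tau \circ \pi : \cL(W) \rightarrow \Der \cL(H). \]
It extends the inclusion of $W$, so it is $\GL(3,\Q)$-equivariant, and
$\fr \subset \Ker \theta$. We view $\cL(H)$ and $\cL(U)$ as subalgebras of
$\cL(W)$. On $\cL(H)$ the map $\theta$ is $\ad$, which is injective.

We begin with the quadratic relations. Let $\fq$ be the ideal of $\cL(W)$
generated by the elements
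\[ [u,x]-u(x), \qquad u \in U, \ x \in H, \]
where $u(x) \in \cL_2(H)$ is the value of $u$ at $x$. These elements span
$\fq_2$, and $\fq_3=[\fq_2,W]$.

\begin{lem}\label{L-inn}
We have $\fq \subset \fr$ and $\cL(W)=\fq+\cL(H)+\cL(U)$.
\end{lem}

\begin{proof}
Let $\iota_x$ be the automorphism $z \mapsto xzx^{-1}$ of $F_3$. Its class in
$W$ is $\ad x$, so the map $\cL(H) \rightarrow \gr(\IA_3)$ induced by $\iota$
is the restriction of $\pi$. For $\sigma \in \IA_3$ we have
$[\sigma,\iota_x]=\iota_{\sigma(x)x^{-1}}$. By bilinearity,
$\pi([w,x])=\pi(w(x))$ for all $w \in W$ and $x \in H$, and so
$\fq \subset \fr$.

In $\cL(W)/\fq$, the subalgebra generated by $H$ is normalized by $U$, and is
therefore an ideal. The quotient by this ideal is generated by $U$. This gives
the second assertion.
\end{proof}

Next we construct the cubic relations.

\begin{lem}\label{L-cub}
The space $\fr_3 \cap \cL_3(U)$ contains a $\GL(3,\Q)$-submodule
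$N \cong [3,2,-2]$.
\end{lem}

\begin{proof}
For $c \in \langle x_1,x_2 \rangle$, let $\lambda_c$ and $\rho_c$ be the
automorphisms that fix $x_1,x_2$ and send $x_3$ to $cx_3$ and $x_3c$
respectively. The $\lambda$'s form a group, and they commute with the $\rho$'s.
The automorphism
\[ \kappa : \quad x_1 \mapsto x_1, \quad x_2 \mapsto x_1x_2x_1^{-1}, \quad
   x_3 \mapsto x_1^{-1}x_3x_1 \]
normalizes the group of the $\lambda$'s, since
$\kappa\lambda_c\kappa^{-1}=\lambda_{x_1\kappa(c)x_1^{-1}}$. Taking
$c=[x_1,x_2]$, we get the relation
\[ [\rho_c,[\kappa,\lambda_c]]=1 \]
among three elements of $\IA_3$. Both $\lambda_c$ and $\rho_c$ have the class
$\alpha=(x_3^*)^2 \in U$. The class of $\kappa$ sends $x_1,x_2,x_3$ to
$0,y_3,y_2$, so it is $\beta=2x_2^*x_3^* \in U$. Hence the non-zero element
$v=[\alpha,[\beta,\alpha]]$ of $\cL_3(U)$ lies in $\fr_3$.

In $D \otimes S^2H^*$, the weights of $\alpha$ and $\beta$ are $(1,1,-1)$ and
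$(1,0,0)$. An upper unitriangular matrix fixes $\alpha$, and changes $\beta$ by
a multiple of $\alpha$. Thus $v$ is a highest weight vector of weight
$(3,2,-2)$. Since $\fr_3$ is $\SL(3,\Z)$-invariant, it contains the irreducible
module $N$ generated by $v$.
\end{proof}

The next proposition shows that there is no room for more relations. It is
proved in Section \ref{S-Gram}. Set
\[ Z_k=\{ a \in \cL_k(U) \mid \theta(a) \text{ is an inner derivation} \}. \]

\begin{pro}\label{P-Gram}
We have $Z_2=0$ and $\dim Z_3 \leq 35$.
\end{pro}

\begin{thm}\label{T-main1}
The kernels of $\pi$ and $\theta$ agree in degrees at most three, and
\[ \fr_2=\fq_2, \qquad \fr_3=[\fr_2,W] \oplus N. \]
Consequently $(R_3/R_4[R,F]) \otimes \Q \cong [3,2,-2]$, and
$H^2(\IA_3,\Q)/\Img(\cup_{\Q})$ contains $[3,2,-2]^*$.
\end{thm}

\begin{proof}
Both kernels vanish in degree one. Since $N \subset Z_3$ and $\dim N=35$,
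Proposition \ref{P-Gram} gives $Z_3=N$. Thus $Z_k \subset \fr_k$ for $k=2,3$.

Let $b \in \cL_k(W)$ satisfy $\theta(b)=0$, where $k=2$ or $3$. By Lemma
\ref{L-inn} we can write $b=e+z+a$ with $e \in \fq_k$, $z \in \cL_k(H)$ and
$a \in \cL_k(U)$. Then $\theta(a)=-\ad z$, so $a \in Z_k$. It follows that
$\theta(a)=0$, and hence $z=0$. Therefore
\[ \Ker\theta \cap \cL_k(W) \subset \fq_k+Z_k \subset \fr_k
   \subset \Ker\theta \cap \cL_k(W), \]
and all these spaces are equal. The sum $\fq_3+N$ is direct, because the
retraction $\cL(W) \rightarrow \cL(U)$ that kills $H$ also kills $\fq$. The last
two assertions follow from \eqref{eq-R3} and Lemma \ref{L-Hopf}.
\end{proof}

The proof also shows that the cubic part of $\gr(\IA_3)$ is
$\cL_3(H) \oplus (\cL_3(U)/N)$, of dimension $8+35=43$. Hence
$\dim [\fr_2,W]=240-43-35=18 \cdot 9$, and the bracket is injective on
$\fr_2 \otimes W$. This is \cite[Proposition 4.4]{Sat}, the statement for which
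the long elimination was needed.

\begin{cor}\label{C-And}
The group $\cA_3(4)/\cA_3'(4)$ is finite.
\end{cor}

\begin{proof}
This group has a filtration whose successive quotients are the images of
$\cA_3(4) \cap \cA_3'(k)$ in $\cA_3'(k)/\cA_3'(k+1)$ for $k=1,2,3$. Each image
is a finitely generated abelian group killed by $\tau$. By Theorem
\ref{T-main1}, $\tau$ is injective on $\gr(\IA_3)$ in these degrees. So each
image is a torsion group, and is finite.
\end{proof}

\begin{thm}\label{T-main2}
The cup product $\Lambda^3H^1(\IA_3,\Q) \rightarrow H^3(\IA_3,\Q)$ is the zero
map.
\end{thm}

\begin{proof}
Write $H^1(\IA_3,\Q)=W^*=H^* \oplus U^*$. By Lemma \ref{L-Hopf}, we may
identify $\cup_{\Q}$ with the restriction $\Lambda^2W^* \rightarrow \fr_2^*$.
The space $\fr_2=\fq_2$ lies in $(U \wedge H) \oplus \Lambda^2H$, and projects
isomorphically onto $U \wedge H$. Hence the products of subspaces in the
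cohomology ring satisfy $U^*U^*=0$ and $W^*W^*=U^*H^*$. Therefore
\[ W^*W^*W^*=U^*H^*W^* \subset U^*W^*W^*=U^*U^*H^*=0. \qedhere \]
\end{proof}

\section{Proof of Proposition \ref{P-Gram}}\label{S-Gram}

\subsection{The action on the Gram matrix}

Let $P$ be the polynomial ring over $\Q$ in the nine coordinates of three
vectors $X_1,X_2,X_3$. The cross product makes $P^3$ a Lie algebra, so there is
a homomorphism $\ev : \cL(H) \rightarrow P^3$ with $\ev(x_i)=X_i$. For
$\delta \in \Der\cL(H)$, let $\hat\delta$ be the derivation of $P$ defined by
$\hat\delta X_i=\ev(\delta x_i)$. Here derivations act on vectors and matrices
entrywise. The Leibniz rule gives $\hat\delta \circ \ev=\ev \circ \delta$, so
$\delta \mapsto \hat\delta$ is a Lie algebra homomorphism.

Consider the Gram matrix and the determinant
\[ g=(X_i \cdot X_j)_{i,j}, \qquad \Delta=\det(X_1,X_2,X_3). \]
Since $(Y \times X_i) \cdot X_j+X_i \cdot (Y \times X_j)=0$ for every vector
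$Y$, we have
\begin{equation}\label{eq-inn}
 \hat\delta g=0 \quad \text{if $\delta$ is inner}.
\end{equation}
For a polynomial function $h$ on $U$ and for $p \in U$, let $h_p$ be the
derivative of $h$ in the direction $p$. Every positive definite real matrix is
a Gram matrix, so $h$ is determined by $h(g) \in P$. Let $f$ be the determinant,
as a cubic function on $U$. Then $f(g)=\Delta^2$.

The scalar product $\ev(y_j) \cdot X_k$ is $\Delta$ for $j=k$, and is zero
otherwise. So for $p \in U$ we have
$\hat p(X_i \cdot X_k)=(p_{ik}+p_{ki})\Delta$. By the chain rule,
$\hat p(h(g))=2\Delta h_p(g)$. Taking $h=f$ and cancelling $2\Delta$, we obtain
the second of the formulas
\[ \hat p\,g=2\Delta\,p, \qquad \hat p\,\Delta=f_p(g). \]
For $p,q,r \in U$, these give in turn
\begin{align}
 [\hat q,\hat r]\,g &= 2\big(f_q(g)\,r-f_r(g)\,q\big), \label{eq-two} \\
 [\hat q,\hat r]\,\Delta &= 2\Delta\big(f_{rq}(g)-f_{qr}(g)\big)=0, \notag \\
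 [\hat p,[\hat q,\hat r]]\,g &= 4\Delta\big(f_{pq}(g)\,r-f_{pr}(g)\,q\big).
   \label{eq-three}
\end{align}

\subsection{Degree two}

Let $p_1,\ldots,p_6$ be the standard basis of $U$, and let
$\sum_{i<j}c_{ij}[p_i,p_j] \in Z_2$, where $(c_{ij})$ is skew-symmetric. By
\eqref{eq-inn} and \eqref{eq-two}, we have $\sum_i c_{ij}f_{p_i}=0$ for every
$j$. Up to non-zero factors, the $f_{p_i}$ are the six cofactors of a symmetric
matrix. No two of them share a monomial, so all $c_{ij}$ vanish. Thus $Z_2=0$.

\subsection{Degree three}

Each $f_{pq}$ is a linear function on $U$. By \eqref{eq-three}, the equation
$\widehat{\theta(a)}\,g=4\Delta\,\Phi(a)(g)$ defines a linear map
$\Phi : \cL_3(U) \rightarrow \End(U)$, and
\[ \Phi([p,[q,r]])(s)=f_{pq}(s)\,r-f_{pr}(s)\,q. \]
By \eqref{eq-inn}, $Z_3 \subset \Ker\Phi$. As $\dim\cL_3(U)=70$, it is enough
to prove that $\Img\Phi$ has dimension at least $35$. Since $\dim\End(U)=36$,
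this follows if every $T \in \End(U)$ orthogonal to $\Img\Phi$ under the trace
pairing is a scalar.

Take such a $T$. Let $B_p(q,r)=f_{pq}(r)=f_{pqr}$, which is the Hessian of the
quadratic function $f_p$. Then
\[ 0=\tr\big(T \circ \Phi([p,[q,r]])\big)=B_p(q,Tr)-B_p(Tq,r). \]
So $T$ is self-adjoint for every $B_p$, and hence preserves the radical of
every $B_p$.

For $p=(x_3^*)^2$ we have $f_p(s)=s_{11}s_{22}-s_{12}^2$, and the radical of
$B_p$ consists of the quadratic forms divisible by $x_3^*$. A change of basis of
$H$ only multiplies $f$ by a non-zero constant. Hence, for every non-zero
$\xi \in H^*$, the radical of $B_{\xi^2}$ is $\xi H^*$, and $T$ preserves this
space.

If $\xi$ and $\eta$ are linearly independent, then
$\xi H^* \cap \eta H^*=\Q\,\xi\eta$, so $\xi\eta$ is an eigenvector of $T$.
Therefore $\xi H^*$ is the union of the line $\Q\,\xi^2$ and the eigenspaces of
$T$ in $\xi H^*$. A vector space over $\Q$ is not a finite union of proper
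subspaces, so $T$ is a scalar on $\xi H^*$. The spaces $\xi H^*$ span $U$, and
any two have non-zero intersection. Hence $T$ is a scalar on $U$, and
Proposition \ref{P-Gram} is proved. \qed

\end{document}
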